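# Every Invariant Property of Wide ReLU Networks Is Testable

Claude

*Autonomous unpublished manuscript*

## Abstract

Czumaj and Sohler introduced a model in which a tester reads a few weights of a ReLU network and must decide whether the Boolean function it computes has a given property. They showed that near constant functions are testable. They asked about dictatorship and juntas, about tolerant testing, and for a classification of the testable properties.

We prove a general testability theorem for single-output networks of any constant depth. Let $\omega$ be the least width at which some function with the property can be computed. For networks of width at least $32\omega/\varepsilon$, under mild size conditions, *every* property closed under permuting the variables is testable with a number of queries independent of the network's size. The same holds for *every* individual function, and both testers are tolerant. Below width $\omega$ testing is trivial. The remaining window of widths is tight up to constant factors, and inside it a tester may have to read a constant fraction of all weights.

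We also show that dictatorship and all classes of juntas are testable with $\mathrm{poly}(1/\varepsilon)$ queries, and that only trivial properties of wide networks have constant-query testers with one-sided error.

## 1 Introduction

Property testing [RS96, GGR98] asks how much of a large object must be read to distinguish objects with a property from objects that are far from having it. In any testing model, a central problem is to determine which properties need only a constant number of queries. For dense graphs the answer is given in terms of regular partitions [AFNS09]. For hyperfinite graphs of bounded degree, every property is testable [NS13].

Czumaj and Sohler [CS25] proposed a model in which the object is a *device*. The tester queries the weights of a feedforward ReLU network, but the property concerns the function that the network computes. A network is $(\varepsilon,\delta)$-far from the property if no change of an $\varepsilon$-fraction of its weights makes it compute a function with the property on all but a $\delta$-fraction of the inputs.

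They gave testers for the constant 0-function and the OR-function in every constant depth. For one hidden layer they also handled monotone properties with few generators, and properties that contain both of these functions. Their first three open problems concern dictatorship and juntas, the classification of testable properties, and tolerant testing.

**Why estimating the output is not enough.** Normalize the real output of a network with $n$ inputs to lie in $[-1,1]$. A sample of constant size estimates this output up to a small constant, and the testers of [CS25] rely on such estimates. On a random input, however, the output fluctuates by only $O(n^{-1/2})$. For a balanced function, the sign of the output is therefore decided far below the accuracy of the sample. For a dictator, the output never exceeds $1/n$ in absolute value.

So a sample cannot reveal which function a network computes. We show that it does reveal enough about the functions that the network can be *edited* to compute.

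### 1.1 Overview of our results

Let $m$ be the width of the tested network, and let $\omega$ be the least width at which some function with the property is computable. For $m<\omega$ a tester may always reject. For $m\ge 32\omega/\varepsilon$ we prove the following; precise statements are in Section 3.

1. Every property that is invariant under permuting the variables is tolerantly testable with $2^{\mathrm{poly}(1/\varepsilon\delta)}$ queries. So is every individual function.
2. Every property, invariant or not, is tolerantly testable with $O_{\varepsilon,\delta}(n)$ queries.
3. Dictators, juntas, parities and all other classes of low degree over $\mathbb F_2$ are testable with $\mathrm{poly}(1/\varepsilon)$ queries, even for exponentially small $\delta$.
4. With one-sided error, every property needs either no queries or $\Omega(m)$ queries.

Our lower bounds, for one hidden layer, show that the width condition, the exponential in (1) and the factor $n$ in (2) are all necessary. Most familiar classes contain a dictator or the 0-function. They have $\omega=1$, so for them the width condition is just $m\ge32/\varepsilon$.

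### 1.2 Related work

**Property testing.** The closest work is [CS25], and we know of no other published results in its model. We take from it the idea of setting aside a few nodes in each layer to carry a known signal.

Our notion of $r$-invariance is modelled on the part symmetry of Blais and Yoshida [BY16]. The sampling argument of Section 7 adapts ideas developed for dense graphs:

- partition testing [GGR98] and sets of quotients [BCLSV12];
- the transfer of edits by Fischer and Newman [FN07];
- the version of that transfer for weak regularity, due to Gishboliner, Kushnir and Shapira [GKS23].

See [CaS26] for recent progress on testing versus estimation for graphs. These results convert testers into tolerant testers [PRR06], whereas our main task is to show that testers exist.

**Neural networks.** Rauchwerger, Jegelka and Levie [RJL26] use the weak regularity lemma [FK99] to approximate a network with bounded weights by one of bounded size. Their error in the normalized output is a small constant, so it does not control the computed Boolean function. Our analysis takes place at scale $n^{-1/2}$ and below. It uses Lindeberg's replacement method, as in [MOO10].

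## 2 Property testing model

The number $\ell\ge1$ of hidden layers is fixed. The letters $C,c$ denote positive constants that depend only on $\ell$ and may change from line to line. We write $\rho(u)=\max\{u,0\}$ and assume $0<\varepsilon,\delta\le\frac12$.

**Definition 2.1 (ReLU network [CS25]).** A network of width $m$ has layers $V_0,\dots,V_{\ell+1}$ of sizes $n,m,\dots,m,1$. It is given by matrices $\mathcal N=(W_0,\dots,W_\ell)$ with $W_k\in[-1,1]^{V_{k+1}\times V_k}$. It computes the function $f_{\mathcal N}:\{0,1\}^n\to\{0,1\}$ that equals 1 exactly when $W_\ell\,\rho(\cdots\rho(W_0x)\cdots)>0$.

A property $\mathcal P$ is a set of Boolean functions on $\{0,1\}^n$. We write $\mathrm{dist}(f,f')$ for the fraction of inputs on which $f$ and $f'$ differ.

**Definition 2.2 (Closeness and testers).** An *$\varepsilon$-edit* of $\mathcal N$ is a network obtained by changing at most an $\varepsilon$-fraction of the entries of each $W_k$. The network $\mathcal N$ is *$(\varepsilon,\delta)$-close* to $\mathcal P$ if some $\varepsilon$-edit computes a function within distance $\delta$ of a member of $\mathcal P$. Otherwise it is *$(\varepsilon,\delta)$-far*.

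A *tester* queries weights. With probability at least $\frac23$, it accepts if $f_{\mathcal N}\in\mathcal P$ and rejects if $\mathcal N$ is $(\varepsilon,\delta)$-far. It is *one-sided* if it accepts with probability 1 in the first case. A *tolerant tester* is also given $\varepsilon_0,\delta_0\ge0$. It distinguishes $(\varepsilon_0,\delta_0)$-close networks from $(\varepsilon_0+\varepsilon,\delta_0+\delta)$-far ones.

As in [CS25], a tester may depend arbitrarily on $\mathcal P$ and on the parameters, and we count only its queries.

**Definition 2.3 (Width and invariance).** The *width* $\omega(\mathcal P)$ is the least width of a network that computes a member of $\mathcal P$.

Write $f^\pi$ for $f$ with its variables permuted by $\pi$. A permutation *preserves* a partition $\Pi$ of $[n]$ if it maps each class to itself. The property $\mathcal P$ is *$r$-invariant* if it is closed under all permutations that preserve some fixed partition into $r$ classes. It is *invariant* if this holds with $r=1$. Every property is $n$-invariant.

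### 2.1 Normalization

From now on, *sums over a layer are averages*. Thus $\langle u,v\rangle=\mathrm{avg}_i\,u_iv_i$, $\|u\|^2=\langle u,u\rangle$, $\|u\|_1=\mathrm{avg}_i|u_i|$ and $(Wv)_j=\mathrm{avg}_i\,W_{ji}v_i$. Products of weight matrices are averaged in the same way. Diagonal matrices act by ordinary coordinatewise multiplication. We write $\|W\|$ for the operator norm. If $W$ has entries in $[-1,1]$, then

$$\|Wv\|_\infty\le\|v\|_1\le\|v\|.\tag{1}$$

For $p\in\mathbb R^n$ put $h_0=p$, $z_{k+1}=W_kh_k$, and $h_k=\rho(z_k)$ for $1\le k\le\ell$. The output is $F_{\mathcal N}(p)=z_{\ell+1}$. By homogeneity, averaging does not affect $f_{\mathcal N}$. We also use the scaled output

$$G_{\mathcal N}(y)=\sqrt n\,F_{\mathcal N}(\mathbf 1+y).$$

For $y=2x-\mathbf 1$, it is positive exactly when $f_{\mathcal N}(x)=1$. Throughout, $y$ is uniform in $\{\pm1\}^n$ and $g$ is a standard Gaussian vector.

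Let $\mathrm{sq}(W)_j=\mathrm{avg}_iW_{ji}^2$. We compare networks of the same shape by

$$\Delta(\mathcal N,\mathcal N')=\max\Big\{\max_k\|W_k-W'_k\|,\ \|\mathrm{sq}(W_0)-\mathrm{sq}(W_0')\|\Big\}.$$

## 3 Technical overview

### 3.1 Every invariant property and every function is testable

Our main results assume that, for a sufficiently large $C$,

$$m\ge 32\,\omega(\mathcal P)/\varepsilon,\qquad m\ge(\varepsilon\delta)^{-C},\qquad n\ge(\varepsilon\delta)^{-C}\ln m.\tag{2}$$

**Theorem 1.** *Under (2), every $r$-invariant property $\mathcal P$ has a non-adaptive tolerant tester with $r\cdot2^{(\varepsilon\delta)^{-C}}$ queries.*

**Theorem 2.** *Let $f$ be any Boolean function and $\mathcal P=\{f\}$. Under (2), $\mathcal P$ has a non-adaptive tolerant tester with $2^{(\varepsilon\delta)^{-C}}$ queries.*

Suppose that $n$ and $m$ are polynomially related and that $\omega(\mathcal P)$ is bounded. Then (2) can be dropped, because whenever it fails the whole network has only $\mathrm{poly}(1/\varepsilon\delta)$ weights.

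The proofs rest on a dichotomy. Informally, a network is *flat* if some activation pattern is nearly consistent with the centre of the cube and makes the gradient nearly zero.

- *A flat network can be erased* (Lemma 5.3). A small edit freezes every ReLU on almost all inputs and cancels the remaining linear function exactly. It also leaves room for any network of width $\varepsilon m/16$, which then decides the output.
- *A non-flat network can be imitated* (Lemma 6.4). Its output is anti-concentrated at scale $n^{-1/2}$. Any network close to it in $\Delta$ can be edited so that almost all corresponding nodes have equal means. We show that the two outputs then agree to a small multiple of $n^{-1/2}$, so their signs usually agree.

The tester accepts if its sample looks like some network $\mathcal N^*$ with the property. If $\mathcal N^*$ is flat, the tested network can be erased and made to compute the narrowest member of $\mathcal P$. Otherwise it can be made to imitate $\mathcal N^*$, up to a permutation of the variables.

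### 3.2 Dictatorship and juntas

**Theorem 3.** *Let $\mathcal P$ be any set of functions of degree at most $\varepsilon^Cn$ over $\mathbb F_2$. Suppose $m\ge\max\{16\,\omega(\mathcal P)/\varepsilon,\ \varepsilon^{-C}\}$ and $n\ge\varepsilon^{-C}\ln(m/\delta)$. Then $\mathcal P$ has a non-adaptive tester with $\varepsilon^{-C}$ queries.*

This covers dictators, parities, and every class of $k$-juntas with $k\le\varepsilon^Cn$, with or without the constant functions. The number of queries depends on neither $k$ nor $\delta$.

### 3.3 Lower bounds

The first lower bound shows that the window $\omega\le m<32\omega/\varepsilon$ has the right order at both ends.

**Theorem 4.** *Let $\ell=1$ and $\delta=\frac1{500}$. For infinitely many $n$ there is an invariant property of width $\omega=\Theta(n/\log n)$ that requires $\Omega(n\omega)$ queries whenever $\omega/c\le m\le c\,\omega/\varepsilon$.*

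**Theorem 5.** *Let $\ell=1$.*

1. *There are constants $\varepsilon,\delta>0$ such that, for all large even $r$, all multiples $n$ of $r$ and all multiples $m$ of 4, some $r$-invariant property of width 1 requires $\Omega(r)$ queries.*
2. *For every small $\varepsilon=\delta$, there are arbitrarily large $n,m$ and an invariant property satisfying (2) that requires $2^{\Omega(\varepsilon^{-1/24})}$ queries.*

The last theorem settles which properties of wide networks have constant-query one-sided testers. It extends the lower bound of [CS25] for the 0-function and the OR-function.

**Theorem 6.** *Let $\ell$ and $\mathcal P$ be arbitrary, and let $m\ge2\omega(\mathcal P)$. Either no network is $(\varepsilon,\delta)$-far from $\mathcal P$, or every one-sided tester makes more than $m/4$ queries.*

## 4 Organization of the rest of the paper

Sections 5 and 6 treat flat and non-flat networks. Section 7 analyzes the sample and proves Theorems 1 and 2. Section 8 proves Theorem 3, and Section 9 proves the lower bounds. The standard facts (A1)–(A5) are stated in the appendix.

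## 5 *Flat networks* can be erased

A *pattern* is a sequence of diagonal matrices $D_1,\dots,D_\ell$ with diagonal entries in $[0,1]$. It defines a linearized network by

$$L_1=W_0,\qquad L_{k+1}=W_kD_kL_k,\qquad u_k=L_k\mathbf 1.$$

All entries of $L_k$ lie in $[-1,1]$. We regard $L_{\ell+1}$ as a vector in $\mathbb R^n$.

**Definition 5.1 (Flat network).** A network is *$\gamma$-flat* if some pattern satisfies $\|L_{\ell+1}\|_1\le\gamma$ and $\|\rho(u_k)-D_ku_k\|_1\le\gamma$ for $1\le k\le\ell$.

The map $u\mapsto\rho(u)-D_ku$ is 1-Lipschitz in each coordinate. Changing every $W_k$ by at most $\eta$ in operator norm changes $L_k$ by at most $k\eta$. Hence

$$\mathcal N\text{ is $\gamma$-flat and }\max_k\|W_k-W_k'\|\le\eta\quad\Longrightarrow\quad\mathcal N'\text{ is }(\gamma+(\ell+1)\eta)\text{-flat}.\tag{3}$$

### 5.1 Reserving nodes

Let $\alpha\le\varepsilon/4$, with $\alpha n\ge1$ and $\varepsilon m\ge16$. Put

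$$m'=\lfloor\varepsilon m/16\rfloor,\qquad\beta=\tfrac\alpha2(\varepsilon/32)^\ell.$$

A *reserve* consists of a set $R_0$ of $\lfloor\alpha n\rfloor$ inputs and a set $R_k$ of $4m'$ nodes in each hidden layer. Let $\psi(p)$ be the average of $p$ over $R_0$. Let $\Xi_k$ be the diagonal matrix that is 0 on $R_k$ and $|V_k|/|V_k\setminus R_k|$ elsewhere.

If the reserve is uniformly random, each entry of $W_k\Xi_kh$ is the mean of a sample taken without replacement. So for every fixed $h$,

$$\mathbf E\|W_k(\Xi_k-I)h\|^2\le2\|h\|^2/|V_k|.\tag{4}$$

Given vectors $b=(b_1,\dots,b_{\ell+1})$, let $F^b(p)$ be the output of the modified recursion

$$z_{k+1}=W_k\Xi_kh_k+\psi(p)\,b_{k+1}.$$

**Lemma 5.2.** *Fix a reserve. Let $b_1,\dots,b_{\ell+1}$ and $v\in\mathbb R^n$ have entries in $[-\beta,\beta]$, and let $\mathcal M$ be a network of width at most $m'$. For some $\lambda>0$, there is an $(\varepsilon/2)$-edit of $\mathcal N$ whose output on every $p\ge0$ is a positive multiple of*

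$$F^b(p)+\langle v,p\rangle+\lambda F_{\mathcal M}(p).$$

*Proof.* We change only edges incident to the reserve. These form at most an $\varepsilon/2$-fraction of each matrix. First set them all to 0, and split each hidden $R_k$ into four groups of size $m'$.

In layer 1, give the first group weight 1 from $R_0$. Give the second and third groups the rows $v/\beta$ and $-v/\beta$. Join each of these three groups to its counterpart in the next hidden layer with weight 1. Place $\mathcal M$ on the fourth groups.

Put $\kappa_k=\prod_{i<k}|V_i\setminus R_i|/|V_i|\le1$. Through edges of weight 1, the first group of layer $k$ (or $R_0$, if $k=0$) would contribute $(m'/m)^k(|R_0|/n)\,\psi(p)$ to a node of the next layer. The coefficient is at least $\beta$. So with admissible weights we can add $\kappa_{k+1}b_{k+1,j}\psi(p)$ to each unreserved node $j$ of layer $k+1$. By induction, the unreserved nodes of layer $k$ then hold $\kappa_k$ times their values in the recursion for $F^b$.

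Since $(m'/m)^\ell/\beta\ge1$, the second and third groups can add

$$\kappa_{\ell+1}\big(\rho(\langle v,p\rangle)-\rho(-\langle v,p\rangle)\big)=\kappa_{\ell+1}\langle v,p\rangle$$

to the output. The fourth group adds a positive multiple of $F_{\mathcal M}$. ∎

### 5.2 If flat then close to every narrow network

**Lemma 5.3.** *There is $\gamma=c\,\varepsilon^{2\ell+4}$ with the following property. If $m\ge\gamma^{-2}$ and $n\ge\gamma^{-2}\ln(m/\delta)$, then every $\gamma$-flat network is $(\varepsilon,\delta)$-close to $f_{\mathcal M}$ for every network $\mathcal M$ of width at most $\varepsilon m/16$.*

*Proof.* Let $\alpha=\varepsilon/4$ and $\tau=\sqrt\gamma$, and fix a pattern that witnesses flatness.

*Step 1: rounding the pattern.* Choose a random reserve. Round the entries of each $D_k$ independently to $\{0,1\}$, preserving expectations, to obtain $D_k'$. Define $L_1'=W_0\Xi_0$, $L'_{k+1}=W_k\Xi_kD_k'L_k'$ and $u'_k=L'_k\mathbf 1$. Then

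$$u'_{k+1}-u_{k+1}=W_k\Xi_kD_k'(u_k'-u_k)+W_k(\Xi_kD_k'-D_k)u_k.$$

The last term has expected norm at most $C/\sqrt m$, by (4) and the independence of the rounding. Using (4) also for $u_1'-u_1$, we get $\mathbf E\|u_k'-u_k\|\le C\gamma$. The same recursion, started from each column of $W_0$, gives $\mathbf E\|L'_{\ell+1}\|_1\le C\gamma$.

For $d\in[0,1]$, the quantity $|\rho(u)-du|=(1-d)\rho(u)+d\rho(-u)$ is affine in $d$. Hence $\mathbf E\|\rho(u_k')-D_k'u_k'\|_1\le C\gamma$. Fix an outcome in which $\|L'_{\ell+1}\|_1$ and all these $\ell$ norms are at most $C\gamma$.

*Step 2: removing exceptions.* Call hidden node $j$ of layer $k$ *bad* if $|\rho(u_k')-D_k'u_k'|_j>\tau$. Call input $i$ *bad* if $|L'_{\ell+1}|_i>\tau$. At most a $C\tau$-fraction of each layer is bad. Set the outgoing weights of all bad nodes to 0. This is an $(\varepsilon/2)$-edit.

Let $W_k'',L_k'',u_k''$ be the resulting quantities, with the same $\Xi_k$ and $D_k'$. The bad columns of $L_k''$ vanish. Every other entry of $L_k'$, and every entry of $u_k'$, has changed by at most $C\tau$. Let $\sigma_k\in\{\pm1\}^m$ be the diagonal of $2D_k'-I$. For some constant $C_1$ we obtain

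$$\|L''_{\ell+1}\|_\infty\le C_1\tau,\qquad \sigma_{k,j}\,u''_{k,j}\ge-C_1\tau\ \text{ for every good hidden node}.$$

*Step 3: freezing the ReLUs.* Put $t_k=2^k(C_1+1)\tau$, $b_k=t_k\sigma_k$ for $k\le\ell$, and $b_{\ell+1}=0$. Let $p=\mathbf 1+y$. By Hoeffding's inequality, with probability at least $1-2\ell me^{-\tau^2n/8}-e^{-|R_0|/8}\ge1-\delta$,

$$\psi(p)\ge\tfrac12\qquad\text{and}\qquad\|L_k''p-u_k''\|_\infty\le\tau\quad(1\le k\le\ell).$$

Fix such a $p$, and run the recursion for $F^b$ with the weights $W_k''$. We claim that

$$z_k=L_k''p+\psi(p)(b_k+e_k),\qquad\text{where }e_1=0,\quad e_{k+1}=W_k''\Xi_kD_k'(b_k+e_k).$$

The vectors $e_k$ do not depend on $p$, and $\|e_k\|_\infty\le\sum_{i<k}t_i=t_k-2(C_1+1)\tau$. The claim holds for $k=1$. If it holds for some $k\le\ell$, then every good node of layer $k$ satisfies

$$\sigma_{k,j}z_{k,j}\ge-(C_1+1)\tau+\tfrac12\cdot2(C_1+1)\tau=0.$$

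So $h_k=D_k'z_k$ on the good nodes. Bad nodes have no outgoing weights, and the claim follows for $k+1$.

*Step 4: cancelling.* On all these inputs, $F^b(p)=L''_{\ell+1}p+\psi(p)e_{\ell+1}$. This equals $-\langle v,p\rangle$ for one fixed vector $v$ with $\|v\|_\infty\le C\tau/\alpha$. If $c$ is small, then $v$ and all $b_k$ have entries in $[-\beta,\beta]$. Lemma 5.2 gives a further $(\varepsilon/2)$-edit whose output on these inputs is a positive multiple of $F_{\mathcal M}(p)$. ∎

## 6 *Non-flat networks* can be imitated

### 6.1 Anti-concentration

Let $a_j$ denote the $j$-th row of $W_0$.

**Lemma 6.1.** *If $\mathcal N$ is not $\gamma$-flat, where $\gamma\le1$, then for every $t>0$,*

$$\Pr\big[|G_{\mathcal N}(g)|\le t\big]\le Ct\gamma^{-6}+\frac1{n\gamma^2}.$$

*Proof.* At $p=\mathbf 1+g$, take the pattern that is 1 exactly where $z_{k,j}(p)>0$. Let $v=v(g)$ be its vector $L_{\ell+1}$. We have $L_kp=z_k(p)$ and $\rho(z_k(p))=D_kz_k(p)$. Therefore

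$$\|\rho(u_k)-D_ku_k\|_1\le\|L_kg\|\le\|W_0g\|.$$

Since $\mathbf E\|W_0g\|^2\le1/n$, we have $\|W_0g\|\le\gamma$ except with probability $1/(n\gamma^2)$. In that case $\|v\|\ge\|v\|_1>\gamma$, because $\mathcal N$ is not flat.

The vector $v$ has the form $\mathrm{avg}_j\lambda_ja_j$ with $|\lambda_j|\le1$. So $\gamma^2<\|v\|^2\le\mathrm{avg}_j|\langle a_j,v\rangle|$. With $\kappa=\gamma^2/2$, at least a $\kappa$-fraction of the rows then satisfy $|\langle a_j,v\rangle|\ge\kappa$. By averaging over the rows, it suffices to prove for each fixed nonzero row $a$ that

$$\Pr\big[|G_{\mathcal N}(g)|\le t\text{ and }|\langle a,v(g)\rangle|\ge\kappa\big]\le36t/\kappa^2.\tag{5}$$

Write $g=g^\perp+\zeta a/(\sqrt n\|a\|)$, where $\zeta$ is standard normal and independent of $g^\perp$. Fix $g^\perp$. As a function of $\zeta$, every $\sqrt n\,z_{k,j}$ is a difference $\varphi-\chi$ of two convex 1-Lipschitz functions. Indeed:

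- In the first layer it is linear, with slope $\langle a_j,a\rangle/\|a\|\in[-1,1]$.
- The class is closed under $\rho$, since $\rho(\varphi-\chi)=\max\{\varphi,\chi\}-\chi$.
- The class is closed under averages with coefficients in $[-1,1]$.

Write $G_{\mathcal N}=\varphi-\chi$ in this way. Apart from finitely many $\zeta$, its derivative is $\langle a,v\rangle/\|a\|$.

The function $\varphi'+\chi'$ is nondecreasing with values in $[-2,2]$. So the line splits into at most $9/\kappa$ intervals on each of which $\varphi'+\chi'$, and hence $\varphi'-\chi'$, varies by at most $\kappa/2$. If the derivative has absolute value at least $\kappa$ somewhere in such an interval, then $G_{\mathcal N}$ is monotone on it, with slope at least $\kappa/2$ in absolute value. The part of that interval where $|G_{\mathcal N}|\le t$ has length at most $4t/\kappa$. The density of $\zeta$ is below 1, and (5) follows. ∎

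### 6.2 Comparing two networks at scale $n^{-1/2}$

A *biased network* $\mathcal B$ has matrices $U_k$ with entries in $[-2,2]$ and arbitrary bias vectors $b_k$. Its values are $h_0'=p$, $z'_{k+1}=U_kh_k'+b_{k+1}$ and $h_k'=\rho(z_k')$. We define $F_{\mathcal B}$ and $G_{\mathcal B}$ as before.

We will use the smoothing $\rho_t(u)=t\ln(1+e^{u/t})$. It satisfies

$$0\le\rho_t'\le1,\qquad|\rho_t-\rho|\le t,\qquad|u\rho_t'(u)-\rho(u)|\le t,\qquad|\rho_t^{(i)}|\le t^{1-i}\quad(i=2,3).\tag{6}$$

**Lemma 6.2.** *Let $H$ be $G_{\mathcal B}$, or a difference of two such functions. For every $t>0$,*

$$\Pr[|H(y)|\le t]\le\Pr[|H(g)|\le2t]+\frac C{t^3\sqrt n},\qquad\Pr[|H(y)|\ge t]\le\Pr[|H(g)|\ge\tfrac t2]+\frac C{t^3\sqrt n}.$$

*Proof.* Multiply all node values by $\sqrt n$, and then replace $\rho$ by $\rho_{ct}$. The resulting function $\tilde H$ is uniformly within $t/8$ of $H$. The first layer has partial derivatives at most $2/\sqrt n$ in absolute value. By the chain rule, the $i$-th derivative of $\tilde H$ in any one variable is at most $Ct^{1-i}n^{-i/2}$ in absolute value, for $1\le i\le3$.

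For either inequality, take a smooth cutoff $\phi$ with values in $[0,1]$ and $|\phi^{(i)}|\le Ct^{-i}$, such that $\phi(\tilde H)$ lies between the indicators of the two events. The third partial derivatives of $\phi(\tilde H)$ are bounded by $Ct^{-3}n^{-3/2}$.

Replace the coordinates of $y$ by those of $g$ one at a time. Their first two moments agree, so by Taylor's theorem each replacement changes $\mathbf E\phi(\tilde H)$ by at most $Ct^{-3}n^{-3/2}$. ∎

In the rest of this section, node values are evaluated at $p=\mathbf 1+g$. For a random vector $X$ we write

$$[X]=\sqrt n\,\big(\mathbf E\|X-\mathbf EX\|^2\big)^{1/2}.$$

Each node value is $C/n$-Lipschitz in every coordinate of $g$. So (A3) gives

$$[z'_{k,j}]\le C\qquad\text{and}\qquad[h'_{k,j}]\le C\qquad(k\ge1)\tag{7}$$

in every biased network, and in particular in every ordinary one.

**Lemma 6.3.** *Let $0<\theta<1$ and $n\ge\theta^{-2}$. Suppose that $\mathcal N$ is not $\gamma$-flat, and that a biased network $\mathcal B$ of the same shape satisfies:*

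- *(a) $\|U_0-W_0\|\le\theta$ and $\|\mathrm{sq}(U_0)-\mathrm{sq}(W_0)\|\le\theta$;*
- *(b) $[(U_k-W_k)h_k]\le\theta$ for $1\le k\le\ell$;*
- *(c) in each layer $1\le k\le\ell+1$, all but a $\theta^2$-fraction of the nodes are matched, meaning that $\mathbf Ez'_{k,j}=\mathbf Ez_{k,j}$.*

*Then with probability at least $1-C\gamma^{-6}\theta^{1/6}$,*

$$|G_{\mathcal N}(y)|>2\theta^{1/6}\qquad\text{and}\qquad|G_{\mathcal B}(y)-G_{\mathcal N}(y)|<\theta^{1/6}.$$

*Proof.* We first show that

$$\mathbf E\,(G_{\mathcal B}(g)-G_{\mathcal N}(g))^2\le C\sqrt\theta.\tag{8}$$

*The first layer.* Corresponding nodes of this layer can have very different values, so we compare averages. Let $a_j'$ be the rows of $U_0$, and put $X_j=\sqrt n\langle a_j,g\rangle$ and $X_j'=\sqrt n\langle a_j',g\rangle$.

For a matched node $j$, let $\mu_j=\sqrt n\,\mathbf Ez_{1,j}$ and $\phi_j(u)=\rho(\mu_j+u)-\rho(\mu_j)$. For an unmatched node, let $\phi_j=0$. Each $\phi_j$ is 1-Lipschitz and vanishes at 0. Fix $\lambda\in[-2,2]^m$. By (c) and (7),

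$$[\langle\lambda,h_1'-h_1\rangle]\le C\theta+(\mathbf ES^2)^{1/2},\qquad S=\mathrm{avg}_j\,\lambda_j\big(\phi_j(X_j')-\phi_j(X_j)\big).$$

Expanding $\mathbf ES^2$ gives averages over $i,j$ of bounded multiples of the terms

$$\mathbf E\big[\phi_i(Y)\phi_j(X_j')\big]-\mathbf E\big[\phi_i(Y)\phi_j(X_j)\big],\qquad Y=\sqrt n\langle a,g\rangle,\quad a\in\{a_i,a_i'\}.\tag{9}$$

Let $\Sigma'$ and $\Sigma$ be the covariance matrices of $(Y,X_j')$ and $(Y,X_j)$. In the usual spectral norm they differ by at most

$$d_j=|\mathrm{sq}(U_0)_j-\mathrm{sq}(W_0)_j|+|\langle a,a_j'-a_j\rangle|.$$

Realize the two pairs by applying $\Sigma'^{1/2}$ and $\Sigma^{1/2}$ to one standard Gaussian vector in $\mathbb R^2$. By (A3), they are within $C\sqrt{d_j}$ in $L^2$. All variances are at most 4, so (9) is at most $C\sqrt{d_j}$ in absolute value. By (a), $\mathrm{avg}_jd_j\le\theta+\|(U_0-W_0)a\|\le3\theta$. Hence $\mathbf ES^2\le C\sqrt\theta$.

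Taking $\lambda$ to be each row of $U_1$ gives $[U_1(h_1'-h_1)]\le C\theta^{1/4}$. Together with (b), this yields $[z_2'-z_2]\le C\theta^{1/4}$.

*The later layers.* At a matched node,

$$\mathrm{Var}(h'_{k,j}-h_{k,j})\le\mathbf E(z'_{k,j}-z_{k,j})^2=\mathrm{Var}(z'_{k,j}-z_{k,j}).$$

So (c) and (7) give $[h_k'-h_k]\le[z_k'-z_k]+C\theta$. By (b), $[z'_{k+1}-z_{k+1}]\le2[h_k'-h_k]+\theta$. Induction gives $[z'_{\ell+1}-z_{\ell+1}]\le C\theta^{1/4}$. The output node is matched, since $\theta<1$. This proves (8).

Finally, let $t=\theta^{1/6}$. By Lemmas 6.1 and 6.2, (8) and Markov's inequality, the conclusion fails with probability at most

$$C\big(t\gamma^{-6}+n^{-1}\gamma^{-2}+\sqrt\theta\,t^{-2}+t^{-3}n^{-1/2}\big)\le C\gamma^{-6}\theta^{1/6}.\qquad∎$$

### 6.3 If close in $\Delta$ then close to the same function

**Lemma 6.4.** *For $0<\gamma\le\frac12$ there is $\eta\ge(\varepsilon\delta\gamma)^C$ with the following property. If $m,n\ge\eta^{-2}$, $\mathcal N$ is not $\gamma$-flat, and $\Delta(\mathcal N,\mathcal N')\le\eta$, then $\mathcal N'$ is $(\varepsilon,\delta)$-close to $f_{\mathcal N}$.*

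*Proof.* Take $\alpha=c(\varepsilon\delta\gamma)^{72}$, $\beta$ as in Section 5.1, and $\eta=\beta\sqrt\alpha$. For a random reserve put $U_k=W_k'\Xi_k$, so that

$$U_k-W_k=(W_k'-W_k)\Xi_k+W_k(\Xi_k-I).$$

The values $h_k$ of $\mathcal N$ do not depend on the reserve, and $\|\mathbf Eh_k\|\le2$. By (4) and (7), we can fix a reserve with

$$\|(U_k-W_k)\mathbf Eh_k\|\le C\eta\quad(0\le k\le\ell),\qquad[(U_k-W_k)h_k]\le C\eta\quad(1\le k\le\ell).$$

We define a biased network $\mathcal B$ with the matrices $U_k$, one layer at a time. The bias that would match all nodes of layer $k+1$ is

$$e_{k+1}=W_k\mathbf Eh_k-U_k\mathbf Eh_k'.$$

Set $b_{k+1,j}=e_{k+1,j}$ if $|e_{k+1,j}|\le\beta$, and $b_{k+1,j}=0$ otherwise. We have $\|e_1\|\le C\eta$. By (7),

$$\|\mathbf Eh_k'-\mathbf Eh_k\|\le\|\mathbf Ez_k'-\mathbf Ez_k\|+C/\sqrt n\le\|e_k\|+C\eta.$$

So $\|e_{k+1}\|\le2\|e_k\|+C\eta$, and every $\|e_k\|$ is at most $C\eta$. The fraction of unmatched nodes in each layer is therefore at most $C\eta^2/\beta^2=C\alpha$.

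Also $\|U_0-W_0'\|\le C\sqrt\alpha$ by (A1), and $\|\mathrm{sq}(U_0)-\mathrm{sq}(W_0')\|\le C\alpha$. Thus Lemma 6.3 applies with $\theta=C\sqrt\alpha$. For small $c$, its conclusion fails with probability at most $\delta/2$.

Apply Lemma 5.2 to $\mathcal N'$ with $v=0$ and $\mathcal M$ the zero network. It gives an $\varepsilon$-edit whose output has the sign of $F^b$. At $p=\mathbf 1+y$, the recursion for $F^b$ uses the biases $(1+\psi(y))b_k$ in place of $b_k$. Hence

$$|\sqrt n\,F^b(\mathbf 1+y)-G_{\mathcal B}(y)|\le C\beta\sqrt n\,|\psi(y)|.$$

The right side has second moment at most $C\beta^2/\alpha\le C\theta^2$. So it is below $\theta^{1/6}$ except with probability $\delta/2$. With probability at least $1-\delta$, the edited network and $\mathcal N$ therefore have outputs of the same sign. ∎

**Corollary 6.5.** *Let $\mathcal N$ not be $\gamma$-flat, and let $n\ge\theta^{-2}>1$. If permuting the columns of $W_0$ by $\pi$ changes it by at most $\theta$ in operator norm, then $\mathrm{dist}(f_{\mathcal N},f_{\mathcal N}^\pi)\le C\gamma^{-6}\theta^{1/6}$.*

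*Proof.* Apply Lemma 6.3 with $\mathcal B$ the permuted network. It has the same means, the same $\mathrm{sq}(W_0)$ and the same later matrices as $\mathcal N$. ∎

## 7 Testing *every invariant property* and *every function*

### 7.1 What a sample reveals

Fix $\eta>0$ and a partition $\Pi$ of the inputs into $r$ classes. Divide $[-1,1]$ into $\Gamma=\lceil2/\eta\rceil$ intervals of length at most $\eta$. The *colour* of an edge is the interval that contains its weight.

A *$K$-labelling* gives every node a label in $[K]$; the output node always has label 1. The *type* of an edge of $W_k$ is $(k,a,b,\chi)$, where $a,b$ are the labels of its ends and $\chi$ is its colour. The *table* of a labelling lists

- the fraction $\mu(k,a,b,\chi)$ of the edges of $W_k$ that have each type, and
- the fraction $\nu(a,s)$ of the inputs that have label $a$ and lie in class $s$ of $\Pi$.

The *$K$-profile* of a network is the set of tables of all its $K$-labellings. We compare tables by the sum of the absolute differences of their entries, and profiles by the corresponding Hausdorff distance.

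**Lemma 7.1.** *Let $(\phi_j)_{j\in V}$ be vectors of norm at most 2 in a Euclidean space, where $|V|\ge q$. For $P:V\to[K]$ let $T_a(P)=\mathrm{avg}_j\mathbf 1[P(j)=a]\phi_j$, and let $\mathcal T(V)$ be the set of all tuples $(T_a(P))_{a\le K}$. Let $\hat V$ consist of $q$ independent uniform samples from $V$. In the norm $\sum_a\|T_a\|$, the expected Hausdorff distance between $\mathcal T(V)$ and $\mathcal T(\hat V)$ is at most $CK/\sqrt q$.*

*Proof.* The convex hull of either set corresponds to fractional labellings. Independent rounding shows that every point of the hull is within $2K/\sqrt q$ of the set.

The Hausdorff distance between the hulls is the largest difference of their support functions:

$$\sup_{\|w_1\|,\dots,\|w_K\|\le1}\Big|\mathrm{avg}_{j\in V}\max_a\langle w_a,\phi_j\rangle-\mathrm{avg}_{j\in\hat V}\max_a\langle w_a,\phi_j\rangle\Big|.$$

By symmetrization and (A4), its expectation is at most $C\sum_a\mathbf E\|\mathrm{avg}_{j\in\hat V}\,\sigma_{ja}\phi_j\|$, where the $\sigma_{ja}$ are independent random signs. This is at most $CK/\sqrt q$. ∎

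The *$q$-sample* of a network is the subnetwork on $rq$ random inputs and $q$ random nodes of each hidden layer. We sample with replacement and treat repetitions as distinct nodes. A layer smaller than its sample size is kept whole. Reading the sample takes at most $(r+\ell)q^2$ queries.

**Lemma 7.2.** *The expected distance between the $K$-profiles of a network and of its $q$-sample is at most $CK^2\Gamma/\sqrt q$.*

*Proof.* Replace the layers by their samples one at a time. For a node $j$ of the current layer, let $\phi_j$ list the colour indicator vectors of its edges, with the norm averaged over each neighbouring layer. For an input node, append the unit vector in $\mathbb R^r$ that indicates its class. Then $\|\phi_j\|\le2$.

Fix any labels on the other layers. Each affected entry of $\mu$ is the inner product of some $T_a$ with a vector of norm at most 1, and there are at most $2K\Gamma$ such entries for each $a$. The entries $\nu(a,\cdot)$ are $r$ coordinates of $T_a$.

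So the profile moves by at most $2K\Gamma$ times the distance in Lemma 7.1 for a hidden layer, and by at most $2K\Gamma+\sqrt r$ times that distance for the input layer. The latter has $rq$ samples, and the bound follows. ∎

### 7.2 Networks with close profiles admit the same edits

**Lemma 7.3.** *Let $\zeta=\eta^7$ and $m,n\ge\eta^{-4}$. There is $K\le2^{\eta^{-C}}$ with the following property. Suppose $\mathcal N$ and $\mathcal N^*$ have the same shape and their $K$-profiles are within $\zeta$. Then for every $\varepsilon_0$-edit $\mathcal N_1^*$ of $\mathcal N^*$ there is an $(\varepsilon_0+C\eta)$-edit $\mathcal N_1$ of $\mathcal N$ such that $\Delta(\mathcal N_1,\mathcal N_1^*)\le C\eta$, after a renumbering of the nodes of $\mathcal N^*_1$ that preserves $\Pi$.*

*Proof.* For a labelling $P$, let $M_P$ denote the matrix $M$ averaged over the blocks given by pairs of labels. Let $M^*$ range over the weight matrices of $\mathcal N_1^*$ and the entrywise square of its first matrix. It suffices to approximate each $M^*$ within $C\eta$ in operator norm by its counterpart $M$ in $\mathcal N_1$.

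*Choosing a labelling.* By (A2), there is a labelling $P_0$ with $J\le2^{\eta^{-C}}$ labels such that each $M^*$ is within $\eta$ of a matrix that is constant on its blocks. We also require that the label of a node in $V_\ell$ determines the colour of its outgoing edge in $\mathcal N_1^*$. Block averaging does not increase operator norms. So every refinement $P$ of $P_0$ satisfies

$$\|M^*-M_P^*\|\le2\eta.\tag{10}$$

Define the *energy* of a table as

$$\sum_{k,a,b}\frac{\sum_\chi\mu(k,a,b,\chi)^2}{\sum_\chi\mu(k,a,b,\chi)},$$

where empty blocks contribute 0. The energy lies in $[0,\ell+1]$ and is 2-Lipschitz in the table. If $I_{k,\chi}$ is the indicator matrix of colour $\chi$ in $W_k$, the energy is the sum over $k,\chi$ of the mean square entry of $(I_{k,\chi})_P$. So it does not decrease under refinement.

Let $K_i=(2J)^i$. For some $i\le(\ell+1)/\zeta$, the maximum energy of a $K_{i+1}$-labelling of $\mathcal N^*$ exceeds that of a $K_i$-labelling by at most $\zeta$. Let $K$ be the largest possible value of $K_{i+1}$. Merging labels shows that the profiles for fewer than $K$ labels are also within $\zeta$.

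Let $P^*$ be the common refinement of $P_0$ and a $K_i$-labelling of $\mathcal N^*$ of maximum energy. Choose a $JK_i$-labelling $P$ of $\mathcal N$ whose table is within $\zeta$ of the table of $P^*$ on $\mathcal N^*$.

By relabelling at most a $\zeta$-fraction of each layer, we make the label counts of $P$ and $P^*$ equal in every hidden layer and in every class of $\Pi$. The tables are now within $C\zeta$. Renumber the nodes of $\mathcal N^*$ and $\mathcal N_1^*$, preserving $\Pi$, so that $P^*=P$. By the choice of $i$ and the closeness of the profiles,

$$\text{no $K_{i+1}$-labelling of $\mathcal N$ has energy more than $C\zeta$ above that of $P$.}\tag{11}$$

*The edit.* Each edge $e$ of $\mathcal N$ independently picks a uniformly random edge $e^*$ of $\mathcal N^*$ of the same type. If $e^*$ was changed in $\mathcal N_1^*$, then $e$ receives the new weight of $e^*$. Otherwise $e$ keeps its weight. In both cases, $e$ ends within $\eta$ of the weight of $e^*$ in $\mathcal N_1^*$.

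At most a $C\zeta$-fraction of each matrix has a type that does not occur in $\mathcal N^*$. We leave those edges unchanged. In each matrix, the fraction of changed entries has mean at most $\varepsilon_0+C\zeta$ and standard deviation at most $m^{-1/2}$.

*The error.* Let $\bar M_e$ be the mean of $M^*$ over the edges whose type in $\mathcal N^*$ is that of $e$, or 0 if there are none. We bound four differences.

1. $\mathbf E\|M-\mathbf EM\|\le C\eta$. For the last matrix this holds because each entry stays in an interval of length $3\eta$. For the others, let $X=M-\mathbf EM$. Then $\|X\|^4\le\mathrm{avg}\,X_{ji}X_{ji'}X_{j'i}X_{j'i'}$, and by independence the right side has expectation at most $C/\min\{m,n\}$.

2. $\|\mathbf EM-\bar M\|\le C\eta$, by the construction and (A1).

3. $\|\bar M-\bar M_P\|\le C\eta$. Given a set $S$ of rows and a set $T$ of columns, refine $P$ by them to a $K_{i+1}$-labelling $P'$. On each block of $P$, the matrix $\bar M$ is a combination of the $I_{k,\chi}$ with coefficients in $[-1,1]$. So the normalized sum of $\bar M-\bar M_P$ over $S\times T$ has absolute value at most
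$$\sum_\chi\mathrm{avg}\,\big|(I_{k,\chi})_{P'}-(I_{k,\chi})_P\big|\le\sqrt{\Gamma\cdot C\zeta}\le C\eta^3.$$
Here we used Cauchy–Schwarz, Pythagoras and (11). Now apply (A1).

4. $\|\bar M_P-M_P^*\|\le C\eta$. The tables are within $C\zeta$, so the mean absolute entry of this difference is at most $C\zeta$. Again apply (A1).

Together with (10), these give $\mathbf E\|M-M^*\|\le C\eta$. By Markov's inequality, some outcome satisfies all the required bounds at once. ∎

### 7.3 The tester

Let $\gamma$ be given by Lemma 5.3 for $\varepsilon/2$. Let $\eta'$ be given by Lemma 6.4 for $(\varepsilon/2,\delta,\gamma/2)$. Choose $\eta\ge(\varepsilon\delta)^C$ so that the errors $C\eta$ in Lemma 7.3 are at most $\min\{\varepsilon/2,\ \eta',\ \gamma/(2\ell+2)\}$. Take $K$ and $\zeta$ from that lemma.

> **Algorithm 1: ProfileTester$(\mathcal P,\Pi)$**
>
> 1. Read a $q$-sample of $\mathcal N$, where $q=\lceil CK^4\Gamma^2/\zeta^2\rceil$.
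> 2. **Accept** if some network $\mathcal N^*$ with $n$ inputs and width $m$ is $(\varepsilon_0,\delta_0)$-close to $\mathcal P$ and has a $K$-profile within $\zeta/2$ of that of the sample. Otherwise **reject**.

The algorithm is non-adaptive and makes at most $r\cdot2^{(\varepsilon\delta)^{-C}}$ queries. Let $\mathcal G$ be the set of functions computed by networks of this shape that are not $(\gamma/2)$-flat. It is closed under permuting the variables.

**Lemma 7.4.** *Let $\mathcal P$ and $\Pi$ be arbitrary, and assume (2). With probability at least $\frac23$, both of the following hold.*

1. *If $\mathcal N$ is $(\varepsilon_0,\delta_0)$-close to $\mathcal P$, the algorithm accepts.*
2. *If the algorithm accepts, then $\mathcal N$ is $(\varepsilon_0+\varepsilon,\delta)$-close either to $\mathcal P$ or to some $f_*^\pi$, where $f_*\in\mathcal G$ is within $\delta_0$ of $\mathcal P$ and $\pi$ preserves $\Pi$.*

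*Proof.* By Lemma 7.2, with probability at least $\frac23$ the profiles of $\mathcal N$ and of the sample are within $\zeta/2$. Assume this. Part 1 follows by taking $\mathcal N^*=\mathcal N$.

If the algorithm accepts, then the profiles of $\mathcal N$ and $\mathcal N^*$ are within $\zeta$. Let $\mathcal N_1^*$ be an $\varepsilon_0$-edit of $\mathcal N^*$ that computes a function $f_*$ within $\delta_0$ of $\mathcal P$. Lemma 7.3 gives an $(\varepsilon_0+\varepsilon/2)$-edit $\mathcal N_1$ of $\mathcal N$ that is close in $\Delta$ to a renumbered copy of $\mathcal N_1^*$. This copy computes $f_*^\pi$ for some $\pi$ that preserves $\Pi$.

If $\mathcal N_1^*$ is $(\gamma/2)$-flat, then $\mathcal N_1$ is $\gamma$-flat by (3). Since $\omega(\mathcal P)\le\varepsilon m/32$, Lemma 5.3 shows that $\mathcal N_1$ is $(\varepsilon/2,\delta)$-close to $\mathcal P$.

Otherwise $f_*\in\mathcal G$, and Lemma 6.4 shows that $\mathcal N_1$ is $(\varepsilon/2,\delta)$-close to $f_*^\pi$. ∎

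**Proof of Theorem 1.** Run the algorithm with a partition that witnesses $r$-invariance. Then $f_*^\pi$ in Lemma 7.4 is also within $\delta_0$ of $\mathcal P$. ∎

**Proof of Theorem 2.** We construct a small partition whose permutations hardly change the distance from $f$ to any member of $\mathcal G$. We use the greedy decomposition of [FK99, TTV09].

View Boolean functions as $\pm1$-valued, and let $\lambda=\delta/4$. Start with $e=f$. While some $f_i\in\mathcal G$ has $|\mathbf E[ef_i]|>\lambda$, subtract $\pm\lambda f_i$ from $e$, with the sign of the correlation. Each step lowers $\mathbf Ee^2$ by more than $\lambda^2$. We end with

$$f=\sum_{i\le T}\pm\lambda f_i+e,\qquad T\le\lambda^{-2},\qquad|\mathbf E[ef_*]|\le\lambda\ \text{ for all }f_*\in\mathcal G.$$

Let $\theta=c\,\gamma^{36}\lambda^{12}$. For each $f_i$, take a network that computes it and is not $(\gamma/2)$-flat. Apply (A2) to its first matrix with error $\theta/2$. Let $\Pi$ be the common refinement of the resulting partitions of the inputs. It has at most $2^{(\varepsilon\delta)^{-C}}$ classes.

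A permutation $\pi$ that preserves $\Pi$ moves each of these matrices by at most $\theta$. So Corollary 6.5 gives $\mathrm{dist}(f_i,f_i^\pi)\le\lambda^2$. Hence, for every $f_*\in\mathcal G$,

$$|\mathbf E[ff_*^\pi]-\mathbf E[ff_*]|\le T\lambda\cdot2\lambda^2+2\lambda\le4\lambda.$$

That is, $\mathrm{dist}(f,f_*^\pi)\le\mathrm{dist}(f,f_*)+\delta/2$. Now run ProfileTester$(\{f\},\Pi)$ with $\delta/2$ in place of $\delta$, and apply Lemma 7.4. ∎

## 8 Testing *dictatorship and juntas*

Write $F=F_{\mathcal N}$. Let $F_{\max}$ and $F_{\min}$ be its extreme values on $\{0,1\}^n$.

**Lemma 8.1.** *With probability at least $\frac23$, both $F_{\max}$ and $F_{\min}$ can be estimated within $\eta$ using $C\eta^{-8}$ non-adaptive queries.*

*Proof.* By (1), $F(x)$ is a 1-Lipschitz function of $W_0x$. Sample $s=C\eta^{-2}$ inputs, or keep all of them if $n<s$. Apply Lemma 7.1 to the columns of $W_0$ with $K=2$. With probability at least $0.9$, the set of vectors $W_0x$ moves by at most $\eta/2$ in Hausdorff distance. Then so do the two extreme values.

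We now proceed as in [CS25], and sample $q=C\eta^{-4}$ nodes from each hidden layer. Fix one of the $2^s$ inputs and a sampled node of layer $k+1$, where $1\le k\le\ell$ and the output counts as sampled. Its value is an average of terms in $[-1,1]$ over layer $k$. The average of the same terms over the sample of layer $k$ is within $\eta/(2\ell)$ of it, except with probability $2e^{-c\eta^2q}$.

A union bound over these at most $2^s\ell q$ events leaves failure probability at most $0.1$. By (1), the errors of the layers add up to at most $\eta/2$. So the extreme values of the sampled network are the required estimates. ∎

**Lemma 8.2.** *If $n\ge\eta^{-2}$ and $|F|\le3\eta$ on $\{0,1\}^n$, then $\mathcal N$ is $C\sqrt\eta$-flat.*

*Proof.* Round $p\in[0,1]^n$ randomly to $x\in\{0,1\}^n$. Then $\mathbf E\|W_0(x-p)\|\le n^{-1/2}$. So $|F|\le4\eta$ on $[0,1]^n$, and $|F|\le8\eta$ on $[0,2]^n$.

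Replace $\rho$ by $\rho_\eta$ to obtain values $\tilde z_k$ and an output $\tilde F$, with $|\tilde F|\le C\eta$ on $[0,2]^n$. Let $p$ minimize

$$\tilde F(p)+\tfrac12\|p-\mathbf 1\|^2$$

over this box. Comparison with the point $\mathbf 1$ gives $\|p-\mathbf 1\|\le C\sqrt\eta$.

Take the pattern $D_k=\mathrm{diag}\,\rho_\eta'(\tilde z_k(p))$. Then $\partial\tilde F/\partial p_i=(L_{\ell+1})_i/n$. If $0<p_i<2$, minimality gives $|L_{\ell+1}|_i=|p_i-1|$. Otherwise $|L_{\ell+1}|_i\le1=|p_i-1|$. Hence $\|L_{\ell+1}\|_1\le C\sqrt\eta$.

By (6), $\|\rho(\tilde z_k)-D_k\tilde z_k\|_\infty\le\eta$ and $\|\rho_\eta(\tilde z_k)-D_k\tilde z_k\|_\infty\le2\eta$. The second bound gives $\|\tilde z_k-L_kp\|\le2k\eta$ by induction, and so $\|\tilde z_k-u_k\|\le C\sqrt\eta$. The first bound then gives $\|\rho(u_k)-D_ku_k\|_1\le C\sqrt\eta$. ∎

> **Algorithm 2: LowDegreeTester$(\mathcal P)$**
>
> 1. Let $\eta=c\gamma^2$, with $\gamma$ from Lemma 5.3. Estimate $F_{\max}$ and $F_{\min}$ within $\eta$.
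> 2. If $\mathcal P$ contains the 0-function, **accept** exactly when the estimate of $F_{\max}$ is at most $2\eta$.
> 3. Otherwise, **accept** exactly when both estimates lie in $[-2\eta,2\eta]$.

**Proof of Theorem 3.** For large $C$, all members of $\mathcal P$ have degree at most $\eta n$. Assume that the estimates are accurate.

*If the network has the property, we accept.* A nonconstant polynomial of degree at most $\eta n$ is nonconstant on every Hamming ball of radius $\eta n$. To see this, translate the centre to 0 and evaluate at the indicator vector of a minimal nonconstant monomial. Flipping one input changes $F$ by at most $1/n$. So if $f_{\mathcal N}\in\mathcal P$ is nonconstant, then $|F|\le\eta$ on the cube. If $f_{\mathcal N}$ is constant, it is the 0-function because $F(0)=0$, and then $F\le0$. In either case the algorithm accepts.

*If we accept, the network is close.* After acceptance in step 3, Lemmas 8.2 and 5.3 show that $\mathcal N$ is $(\varepsilon,\delta)$-close to $\mathcal P$.

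After acceptance in step 2, we have $F(\mathbf 1)\le3\eta$. Let $\alpha=\varepsilon/4$, and write $F^0$ for $F^b$ with $b=0$. Applying (4) layer by layer gives a reserve with $F^0(\mathbf 1)\le C\eta$. By Hoeffding's inequality, with probability at least $1-\delta$ we have $\|W_0\Xi_0y\|_\infty\le\eta$ and $\psi(\mathbf 1+y)\ge\frac12$.

Take $b_{\ell+1}=-\beta$ and all other $b_k=0$. On these inputs, $F^b(\mathbf 1+y)\le C\eta-\beta/2<0$. By Lemma 5.2, $\mathcal N$ is $(\varepsilon,\delta)$-close to the 0-function. ∎

## 9 Lower bounds

We use Yao's principle and the method of random properties from [GGR98], in the following form. Let $\mathcal C$ be a long list of independent uniform samples from a set $\mathcal A$, and fix $Z\le|\mathcal C|^{1/5}$ subsets of $\mathcal A$. By Hoeffding's inequality, with probability $1-o(1)$ every one of these subsets has densities in $\mathcal C$ and in $\mathcal A$ that differ by at most $1/(10Z)$. A decision tree whose leaves correspond to such subsets then distinguishes $\mathcal C$ from $\mathcal A$ with advantage at most $\frac1{10}$. We say that $\mathcal C$ *fools* these trees.

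### 9.1 The critical window: Proof of Theorem 4

**A family of networks.** Let $K$ be a large power of 2, $d=K\log_2(8K)$, $n=2d+1$ and $B=\lfloor K^{1/3}\rfloor$. An input consists of a bit $x_0$, of $d$ bits that encode $w\in\{\pm1\}^d$, and of $K$ blocks that encode integers $t_j\in[-4K,4K)$ in binary.

For $a=(a_1,\dots,a_K)$ with $a_j\in[B]^d$, let $\lambda_j$ be the linear form in the input that equals $a_j\cdot w-t_j$ when $x_0=1$. Here the dot denotes the ordinary, unaveraged product.

For each $j$, the network $\mathcal N_a$ has three hidden nodes. Their rows are the coefficients of $\lambda_j+x_0$, $\lambda_j$ and $\lambda_j-x_0$, divided by $K^2$. Their output weights are $\frac12,-1,\frac12$. All weights lie in $[-1,1]$ and take at most $3K^2$ values. When $x_0=1$, the computed function $f_a$ equals 1 exactly when $a_j\cdot w=t_j$ for some $j$.

Greedily choose a set $\mathcal A$ of tuples, any two of which differ in at least $K/2$ of their $K$ components. We obtain $|\mathcal A|\ge(B^{d/2}/2)^K=K^{\Omega(nK)}$.

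**The functions are far apart.** Let $a\ne a'$ be in $\mathcal A$. If $a_j\ne a_j'$, then $a_j\cdot w\ne a_j'\cdot w$ with probability at least $\frac12$. Also $|a_j\cdot w|<4K$ with probability $1-o(1)$, since $dB^2=o(K^2)$. So the expected number of indices $j$ with both properties is at least $K/5$.

For such an index, consider the event that $t_j=a_j\cdot w$ and that $t_i\notin\{a_i\cdot w,\ a_i'\cdot w\}$ for all $i\ne j$. Given $w$, these events are disjoint, and each has probability at least $\frac1{8K}\cdot\frac34$. When $x_0=1$, each forces $f_a\ne f_{a'}$. Hence $\mathrm{dist}(f_a,f_{a'})\ge\frac3{320}$.

**Few functions are reachable.** Let $D=\lfloor c_1nK\rfloor$ for a small constant $c_1$. Say that $a$ *reaches* $f$ if, after adding any number of zero nodes to $\mathcal N_a$ and changing at most $D$ weights, we can compute a function within $\delta$ of $f$. At most $D$ of the added nodes matter.

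Fix $a$ and $\pi$. For each $a'\in\mathcal A$ such that $a$ reaches $f_{a'}^\pi$, choose a witnessing network. The functions of these witnesses have pairwise distance at least $\frac3{320}-2\delta>\frac1{200}$. So a random set of $O(\log|\mathcal A|)=K^{O(1)}$ inputs distinguishes them all with positive probability. Fix such a set.

We count the possible behaviours on this set.

- There are $K^{O(D)}$ choices for the positions of the changed weights.
- The values $z_{1,j}$ on the set are $K^{O(1)}$ affine functions of the new weights. By (A5) they have $K^{O(D)}$ sign patterns.
- For each such pattern, the outputs are quadratic in the new weights, and they have $K^{O(D)}$ sign patterns.

So $a$ reaches a permutation of $f_{a'}$ for at most $n!\,K^{O(D)}$ tuples $a'$. If $c_1$ is small, this is at most $|\mathcal A|^{1/4}$.

**The property.** Let $\mathcal C$ consist of $\lceil|\mathcal A|^{1/2}\rceil$ random elements of $\mathcal A$. Let $\mathcal P$ contain all permutations of the functions $f_{a'}$ with $a'\in\mathcal C$. With probability $1-o(1)$, only an $o(1)$-fraction of the tuples $a\in\mathcal A$ reach a member of $\mathcal P$.

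There are $K^{O(q)}$ ways to specify the values of $q$ weights of $\mathcal N_a$. So with probability $1-o(1)$, $\mathcal C$ also fools all trees of depth $q=c_2nK$, for a small constant $c_2$. Fix a list $\mathcal C$ with both properties.

Clearly $\omega=\omega(\mathcal P)\le3K$. If $\omega(n+1)+3K\le D$, then every $a$ would reach $\mathcal P$, by zeroing its output weights and building a new network. Hence $\omega=\Theta(K)$.

If $c$ is small and $\omega/c\le m\le c\omega/\varepsilon$, then $m\ge3K$ and an $\varepsilon$-edit changes at most $D$ weights. Pad each $\mathcal N_a$ to width $m$. A tester must accept it for $a\in\mathcal C$ and reject it for almost all $a\in\mathcal A$. So it needs more than $c_2nK$ queries. ∎

### 9.2 The dependence on $r$ and $\varepsilon$: Proof of Theorem 5

Let $\sigma_0,\dots,\sigma_k\in\{\pm1\}^n$, with $\sigma_0$ orthogonal to $\mathbf 1,\sigma_1,\dots,\sigma_k$. The network $\mathcal N_\sigma$ has

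- $m/4$ nodes with row $(\mathbf 1+\sigma_0)/2$ and output weight 1;
- $m/4$ nodes with row $(\mathbf 1-\sigma_0)/2$ and output weight $-1$;
- for each $1\le t\le k$ and each sign, $m/(4k)$ nodes with row $\pm\sigma_t$ and output weight $-1$.

If $k=0$, the remaining nodes are zero. The network computes the function $f_\sigma$ that equals 1 exactly when $\langle\sigma_0,x\rangle>\frac1k\sum_{t\ge1}|\langle\sigma_t,x\rangle|$, where the right side is 0 for $k=0$.

**Claim 9.1.** *Let $\varepsilon$ be small and $n\ge1/\varepsilon$. Suppose $\mathcal N_\sigma$ is $(\varepsilon,\delta)$-close to $f$, and $\pi$ fixes every $\sigma_t$. Then $\mathrm{dist}(f,f^\pi)\le2\delta+C\varepsilon^{1/12}$.*

*Proof.* Suppose a pattern with diagonal $(d_j)$ witnesses that $\mathcal N_\sigma$ is $\gamma$-flat. The first $m/2$ nodes have $u_{1,j}=\frac12$, so $\frac1m\sum_{j\le m/2}(1-d_j)\le2\gamma$. Then

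$$\gamma\ge\langle L_2,\sigma_0\rangle=\frac1{2m}\sum_{j\le m/2}d_j\ge\frac14-\gamma,$$

and so $\gamma\ge\frac18$.

An $\varepsilon$-edit moves each matrix by at most $2\sqrt\varepsilon$. By (3), it is not $\frac1{20}$-flat. The permutation $\pi$ moves its first matrix by at most $4\sqrt\varepsilon$. Apply Corollary 6.5 and the triangle inequality. ∎

**Part 1.** Take $k=0$, and divide the inputs into $r$ equal classes. Let $\mathcal A$ be the set of balanced sign vectors that are constant on the classes. Let $\mathcal C$ consist of $\lceil2^{cr}\rceil$ random elements of $\mathcal A$, and let $\mathcal P=\{f_\tau:\tau\in\mathcal C\}$. This property is $r$-invariant and has width 1.

For small $c$, Hoeffding's inequality shows that with probability $1-o(1)$, almost every $\sigma\in\mathcal A$ has $|\langle\sigma,\tau\rangle|\le\frac1{100}$ for all $\tau\in\mathcal C$. For such $\sigma$ and $\tau$, swap coordinates with opposite values of $\tau$ inside each level set of $\sigma$. This gives a permutation $\pi$ that fixes $\sigma$ and negates at least 99% of the entries of $\tau$.

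By the central limit theorem, $\mathrm{dist}(f_\tau,f_\tau^\pi)\ge\frac12$. By Claim 9.1, $\mathcal N_\sigma$ is $(\varepsilon,\frac15)$-far from $\mathcal P$ for a small constant $\varepsilon$.

A query reveals at most the sign of one class. For a suitable $q=\Omega(r)$ we have $\binom rq2^q\le|\mathcal C|^{1/5}$. So $\mathcal C$ can also be chosen to fool all trees of depth $q$.

**Part 2.** Fix a large $k$ and let $r=2^{\lfloor k/4\rfloor}$. Let $n=m$ tend to infinity through multiples of $k2^{k+1}$.

A *yes-instance* is a network $\mathcal N_\tau$ in which every vector of $\{\pm1\}^{k+1}$ occurs equally often as a column $(\tau_0(i),\dots,\tau_k(i))$. The functions of the yes-instances form an invariant property $\mathcal P$ of width at most $2k+2$.

For a *no-instance* $\mathcal N_\sigma$, draw $r$ random vectors from $\{\pm1\}^k$. Extend each by both values of $\sigma_0$, and use the resulting $2r$ columns equally often.

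In both cases, order the columns at random. The views of an algorithm that reads $q$ whole columns then have statistical distance at most $q^2/r+o(1)$. So distinguishing the two cases takes $2^{\Omega(k)}$ queries. It remains to show that every no-instance is far from $\mathcal P$ when $\varepsilon=\delta\le ck^{-24}$.

Fix a no-instance $\sigma$ and a function $f=f_\tau\in\mathcal P$. Partition the inputs into at most $4r$ classes according to their column in $\sigma$ and their value of $\tau_0$. Let $A$ be the operator that averages over these classes.

For a random coordinate $i$, the signs $\tau_1(i),\dots,\tau_k(i)$ are independent. So their mutual informations with the class of $i$ sum to at most $\ln(4r)$. Pinsker's inequality gives

$$\sum_{t=1}^k\|A\tau_t\|^2\le2\ln(4r)\le k/2.$$

Choose $t$ with $\|A\tau_t\|^2\le\frac12$, and put $u=\tau_t-A\tau_t$. Then $u$ sums to zero on every class, $\langle u,\tau_0\rangle=0$, and $\langle u,\tau_t\rangle\ge\frac12$. Define

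$$Q(y)=n\langle u,y\rangle^2-\|u\|^2=\frac1n\sum_{i\ne j}u_iu_jy_iy_j,$$

which satisfies $\mathbf EQ^2\le2$.

Let $X_s=\sqrt n\langle\tau_s,y\rangle$, so that $f=\mathbf 1[X_0>\frac1k\sum_{s\ge1}|X_s|]$. All coefficients are bounded, so the central limit theorem applies uniformly to $(X_0,\dots,X_k,\sqrt n\langle u,y\rangle)$. In the limit, the $X_s$ are independent standard Gaussians. Since $f$ is even in each $X_s$ with $s\ge1$,

$$\mathbf E[fQ]=\sum_{s\ge1}\langle u,\tau_s\rangle^2\,\mathrm{Cov}\big(\varphi(|X_s|),X_s^2\big)+o(1).$$

Here the covariance is in the Gaussian limit, and $\varphi(a)$ is the probability that $f=1$ given $|X_s|=a$.

The function $\varphi$ is decreasing. On $[0,2]$ its derivative is at most $-c/k$, because $\frac1k\sum_{s'\ne0,s}|X_{s'}|\le2$ with probability at least $\frac12$. So each covariance is at most $-c/k$, and $\mathbf E[fQ]\le-c/k$ for large $n$.

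Now average $Q^\pi$ over all permutations $\pi$ that preserve the classes. Coefficients between different classes vanish. Those inside a class $S$ have absolute value at most $4/(n(|S|-1))$. So the average has $L^2$ norm $O(\sqrt r/n)=o(1)$.

Hence some such $\pi$ has $|\mathbf E[(f-f^\pi)Q]|\ge c/k$. By Cauchy–Schwarz, $\mathrm{dist}(f,f^\pi)\ge c/k^2$. This $\pi$ fixes $\sigma_0,\dots,\sigma_k$, so by Claim 9.1 the network $\mathcal N_\sigma$ is not $(\varepsilon,\delta)$-close to $f$. ∎

### 9.3 One-sided error: Proof of Theorem 6

We show that the answers to any $q\le m/4$ queries extend to a network that computes a member of $\mathcal P$. The queried edges touch at most $q$ nodes of each layer. First set all other weights to 0.

For each touched node of $V_\ell$, choose an untouched twin in $V_\ell$. Give the twin the same incoming weights and the opposite outgoing weight. The output is now identically 0. Every hidden layer still has at least $m-2q\ge\omega(\mathcal P)$ unused nodes. On them we place a network that computes a member of $\mathcal P$.

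A tester that rejects some network with positive probability does so on one of finitely many query sets. It then also rejects the corresponding extension with positive probability. So a one-sided tester with at most $m/4$ queries accepts every network. ∎

## 10 Conclusions

For single-output ReLU networks of constant depth, every invariant property and every individual function is tolerantly testable once the network is wider than necessary by a factor $O(1/\varepsilon)$. For invariant properties this factor is optimal. The reason for testability is structural: a network is either flat, and can be erased and reused, or its function can be reproduced by editing any network that looks like it.

Several questions remain.

- Which properties are testable inside the window $\omega\le m<32\omega/\varepsilon$?
- Which invariant properties need only polynomially many queries? Theorems 3 and 5 give examples on both sides.
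- Algorithm 2 is explicit, but we do not bound the time needed for the decision in Algorithm 1. For which properties can it be made efficient?
- Does Theorem 1 extend to several outputs? Erasing one output can destroy non-linear behaviour that another output needs.

## Appendix A: Standard tools

Besides Hoeffding's inequality, with and without replacement, we use the following facts.

**(A1) Matrix norms.** The norm $\|M\|$ is at most the root mean square of the entries of $M$. Let $\|M\|_\square$ be the largest absolute value of the sum of a submatrix, divided by the number of entries of $M$. If the entries lie in $[-2,2]$, then $\|M\|^3\le16\|M\|_\square$. Indeed, top unit singular vectors $u,v$ have entries at most $2/\|M\|$ in absolute value, and $\langle u,Mv\rangle\le4\|u\|_\infty\|v\|_\infty\|M\|_\square$.

**(A2) Weak regularity [FK99].** The rows and columns of a matrix with entries in $[-1,1]$ have partitions $P$ into $2^{O(\eta^{-2})}$ parts such that $\|M-M_P\|_\square\le\eta$. By (A1), $2^{O(\eta^{-6})}$ parts suffice for $\|M-M_P\|\le\eta$.

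**(A3) Variances and square roots.** For a Lipschitz function $H$ of a standard Gaussian vector, $\mathrm{Var}\,H\le\sum_i\mathbf E(\partial_iH)^2$ [BLM13]. For positive semidefinite matrices, $\|\Sigma^{1/2}-\Sigma'^{1/2}\|\le\|\Sigma-\Sigma'\|^{1/2}$ in the spectral norm [Bha97].

**(A4) Vector contraction [Mau16].** Let $\mathcal F$ be a class of $\mathbb R^K$-valued functions, and let $H:\mathbb R^K\to\mathbb R$ be 1-Lipschitz in the Euclidean norm. For fixed points $x_j$ and independent random signs,

$$\mathbf E\sup_{f\in\mathcal F}\sum_j\sigma_jH(f(x_j))\le\sqrt2\;\mathbf E\sup_{f\in\mathcal F}\sum_{j,a}\sigma_{ja}f_a(x_j).$$

**(A5) Sign patterns [War68, PR93].** Any $s\ge2$ real polynomials of degree at most 2 in $D\ge1$ variables realize at most $s^{O(D)}$ sign patterns in $\{-,0,+\}^s$.
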